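\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Poly}{\mathscr{P}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}

\title[Betti Numbers and Critical Points of Distance Functions]{Betti Numbers and Critical Points of Distance Functions from Algebraic Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y\subset\R^n$ be a compact algebraic hypersurface of degree $d$. We study how much topology the distance function from $Y$ can have. For fixed $n\ge3$, the largest $k$-th Betti number of an offset of $Y$ has order exactly $d^{n(k+1)}$ if $2k<n$, and exactly $d^{n(k+1)-1}$ if $2k=n$. For $n/2<k<n$ the exponent lies between $n(k+1)-\sqrt2\,n^{3/2}$ and $n(k+1)-1$. The lower bounds also hold for nondegenerate critical points. Hence the bound of Guidolin, Lerario, Ren and Scolamiero on bottlenecks of order $k$ is attained for $2k<n$, and its exponent is asymptotically optimal for every $k$. As $n$ and $d$ grow, both totals are $d^{(1+o(1))n^2}$, about the square of what $d^n$ points can produce. Quartics already have $2^{n^2-O(n^{3/2})}$ critical points.
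\end{abstract}

\maketitle

\section{Introduction}

\subsection{The size of a Morse theory}
For a closed set $Y\subset\R^n$, let $\dist_Y$ be the Euclidean distance from $Y$, and let
\[
Y^t=\{x\in\R^n\mid \dist_Y(x)\le t\}
\]
be the \emph{offset} of radius $t>0$. The offsets form the filtration whose persistent homology one approximates by sampling $Y$ \cite{HW}. Their topology changes at the critical points of $\dist_Y$, which are the geometric bottlenecks of \cite{DEEGH}. Guidolin, Lerario, Ren and Scolamiero \cite{GLRS} developed a Morse theory for this function. They bound the number of critical points with $k+1$ nearest points, for a generic hypersurface of degree $d$, by a constant times $d^{n(k+1)}$ \cite[Section 4.3]{GLRS}.

The exponent in this bound is quadratic in $n$, whereas the Betti numbers of $Y$ itself are $O(d^n)$ \cite{Milnor}. One could suspect that the difference comes from the method. The bound counts all solutions of a polynomial system, and ignores the requirement that the ball through the $k+1$ points contain no other point of $Y$. For finite sets this requirement is decisive: $N$ points span about $N^{n+1}$ spheres, but only $O(N^{\lceil n/2\rceil})$ of them are empty \cite{McMullen}. With $N=d^n$, this suggests a total exponent of about $n^2/2$.

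We show that the total exponent is $(1+o(1))n^2$, and we find the exact exponent for the Betti numbers of offsets up to and including the middle dimension.

Let $\Poly_d$ be the space of real polynomials on $\R^n$ of degree at most $d$. Call $q\in\Poly_d$ \emph{regular} if its zero set $Z(q)$ is nonempty and compact and $\nabla q$ does not vanish on it. Homology has coefficients in $\mathbb Z/2$. We study
\begin{align*}
B_k(n,d)&=\max_{q,\,t}\ b_k\big(Z(q)^t\big),\\
C_k(n,d)&=\max_q\ \#\{\text{nondegenerate $k$-critical points of }\dist_{Z(q)}\},
\end{align*}
where $q$ runs over the regular elements of $\Poly_d$. A $k$-critical point is a critical point with exactly $k+1$ nearest points; see Definition \ref{def:nondeg}. \emph{Every lower bound below holds on a nonempty open subset of $\Poly_d$}, so it cannot be avoided by a genericity assumption.

\subsection{Betti numbers of offsets}
For $n\ge3$ and $1\le k\le n$ put
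\begin{equation}\label{eq:e}
E(n,j)=\sum_{i=0}^{j-1}\Big(n-\Big\lfloor\frac{i}{n+1-j}\Big\rfloor\Big),
\qquad
e(n,k)=\max_{2\le j\le\min(k+1,\,n-1)}E(n,j).
\end{equation}
By Lemma \ref{lem:exponent},
\begin{equation}\label{eq:evalues}
e(n,k)\ \begin{cases}
=n(k+1)&\text{if }2k<n,\\
=n(k+1)-1&\text{if }2k=n,\\
\ge n(k+1)-\sqrt2\,n^{3/2}&\text{if }k<n,
\end{cases}
\qquad e(n,n)=e(n,n-1).
\end{equation}

\begin{theorem}\label{thm:A}
Let $n\ge3$, $1\le k\le n-1$ and $d\ge8n$. There is a constant $\gamma_n$, depending only on $n$, such that
\[
2^{-n}\Big\lfloor\frac d{4n}\Big\rfloor^{e(n,k)}\le B_k(n,d)\le
\begin{cases}\gamma_n\,d^{n(k+1)}&\text{if }2k<n,\\ \gamma_n\,d^{n(k+1)-1}&\text{if }2k\ge n.\end{cases}
\]
In particular, for fixed $n$, the number $B_k(n,d)$ has order $d^{n(k+1)}$ if and only if $2k<n$, and it has order $d^{n(k+1)-1}$ when $2k=n$.
\end{theorem}

\begin{example}
The exponent of $d$ in $B_k(n,d)$ is as follows. An interval means that we only have bounds.
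\[
\begin{array}{c|ccccc}
 &k=1&k=2&k=3&k=4&k=5\\\hline
n=3&6&[6,8]\\
n=4&8&11&[11,15]\\
n=5&10&15&[18,19]&[18,24]\\
n=6&12&18&23&[26,29]&[26,35]
\end{array}
\]
For $n=4$ and $k=2$, a set of $d^4$ points gives exponent at most $8$, and the standard bound for projections of semialgebraic sets gives $12$. The true value is $11$.
\end{example}

\subsection{Critical points and bottlenecks}

\begin{theorem}\label{thm:B}
Let $n\ge3$, $1\le k\le n$ and $d\ge8n$. Then
\[
2^{-n}\Big\lfloor\frac d{4n}\Big\rfloor^{e(n,k)}\le C_k(n,d)\le(n+2)^{6n+6}\,d^{n(k+1)}.
\]
\end{theorem}

The upper bound is that of \cite{GLRS}, with an explicit constant. The lower bound shows that it is attained, up to a constant, when $2k<n$. For every $k$, the ratio of the two exponents is $1-O(n^{-1/2})$. The case $k=n$ also has a consequence in convex algebraic geometry.

\begin{corollary}\label{cor:hull}
For $n\ge3$ and $d\ge8n$ there is a smooth compact intersection of a quadric and a hypersurface of degree at most $d$ in $\R^{n+1}$ whose convex hull has at least $2^{-n}\lfloor d/4n\rfloor^{n^2-\sqrt2\,n^{3/2}}$ facets.
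\end{corollary}

For comparison, the convex hull of $d^n$ points of $\R^{n+1}$ has $O(d^{n\lceil n/2\rceil})$ facets.

\subsection{Growing dimension}
The phenomenon does not require the degree to be large.

\begin{theorem}\label{thm:C}
For all $n\ge225$ and $d\ge4$,
\begin{align*}
\lfloor d/2\rfloor^{\,n^2-15n^{3/2}}&\le\max_kB_k(n,d)\le(2d)^{n^2+3n},\\
\lfloor d/2\rfloor^{\,n^2-15n^{3/2}}&\le\max_kC_k(n,d)\le(n+2)^{6n+6}\,d^{n^2+n}.
\end{align*}
Thus both maxima are $2^{\Theta(n^2)}$ for quartics, and $d^{(1+o(1))n^2}$ as $\min(n,d)\to\infty$.
\end{theorem}

In particular, no algorithm can list the critical points of $\dist_Y$, or the bars of the barcode of its offsets, in time $d^{O(n)}$.

\begin{remark}
We do not determine the exact exponent of $B_k$ for $2k>n$, or that of $C_k$ for $2k\ge n$. We know of no example that exceeds $e(n,k)$.
\end{remark}

\subsection{Related works}
The algebraic study of bottlenecks was developed in \cite{DEW} for $k=1$ and in \cite{DEEGH} for higher orders. The closest results on the extremal problem concern point sets and flats.

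Edelsbrunner and Pach \cite{EP} proved that the largest $k$-th Betti number of a union of $N$ congruent balls in $\R^n$ has order $N^{\min(k+1,\lceil n/2\rceil)}$. Their examples, inspired by a construction of Lenz, place points on circles in orthogonal directions. When all our blocks have size one, Section \ref{sec:examples} is a variant of their construction, and for $2k<n$ this case is all we need.

Glisse \cite{Glisse} combined grids of flats in orthogonal subspaces to obtain Voronoi diagrams with many cells; see also Aronov \cite{Aronov}. We borrow the idea of combining grids. His flats all have the same dimension, and he counts Voronoi cells rather than critical points or homology classes.

Our upper bound uses the fibered joins of Gabrielov, Vorobjov and Zell \cite{GVZ}, whose method gives the exponent $n(k+1)$. The extra saving comes from a relative version of it, combined with estimates from \cite{BB} and \cite{EP}.

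\subsection{Tools for the bounds}
A polynomial of degree $d$ can vanish on about $d^{n-w}$ parallel pieces of dimension $w$, so low-dimensional pieces are cheap. A grid in $\R^m$ seems to need $m$ families of pieces of dimension $m-1$. By putting the families at very different scales, we make do with dimensions $0,1,\dots,m-1$. This is the source of the sum in \eqref{eq:e}. We bend the pieces into paraboloids, so that the cells of the grid produce critical points, and we combine $c$ such grids at the cost of $c-1$ dimensions.

For the upper bound, we compare $Y$ with a finite set containing one point of each component. The relative homology is controlled by a hypersurface of bounded degree in the $(k+1)$-st power of $\R^n$, which saves a factor $d$.

Section \ref{sec:stability} collects perturbation arguments, and Section \ref{sec:examples} constructs the examples. Sections \ref{sec:lower} and \ref{sec:upper} prove the lower and upper bounds. We do not use any genericity theorem.

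\section{Stability of critical points and cycles}\label{sec:stability}

\subsection{Nondegenerate critical points}
We repeatedly use the following standard consequence of compactness and the implicit function theorem.

\begin{lemma}\label{lem:min}
Let $h(z,p)$ be smooth, where $z$ is a parameter near $z_0$ and $p$ ranges over a manifold, possibly with boundary. Suppose that $h(z_0,\cdot)$ has a unique minimum point, which is interior and nondegenerate. Suppose also that, for some $\gamma>\min h(z_0,\cdot)$, the sets $\{h(z,\cdot)\le\gamma\}$ lie in one compact set. Then for $z$ near $z_0$ the minimum point is unique and nondegenerate, and $\min_ph(z,p)$ is smooth in $z$.
\end{lemma}

The next definition is that of \cite[Section 2.5]{GLRS}, written for squared distances.

\begin{definition}\label{def:nondeg}
Let $M\subset\R^n$ be closed. A point $x\notin M$ is a \emph{nondegenerate $k$-critical point} of $\dist_M$ if the following conditions hold.
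\begin{enumerate}
\item[(N1)] It has exactly $k+1$ nearest points $y_0,\dots,y_k\in M$. Near each $y_i$, the set $M$ is a smooth submanifold on which $|x-\cdot|^2$ has a nondegenerate minimum at $y_i$.
\end{enumerate}
By Lemma \ref{lem:min}, the squared distance $f_i$ from a small neighborhood of $y_i$ in $M$ is then smooth near $x$. Moreover $\nabla f_i(x)=2(x-y_i)$, and $\dist_M^2=\min_if_i$ near $x$.
\begin{enumerate}
\item[(N2)] The $y_i$ are affinely independent, and $x=\sum\lambda_iy_i$ with $\lambda_i>0$ and $\sum\lambda_i=1$.
\item[(N3)] The form $\sum\lambda_iD^2f_i(x)$ is nondegenerate on $\bigcap_i\ker Df_i(x)$.
\end{enumerate}
If this form is positive definite, we say that $x$ has \emph{type $(k,0)$}.
\end{definition}

\subsection{Corners}
Our families of pieces have very different scales. We therefore restate the definition in a form that allows each function to be rescaled separately.

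\begin{definition}
Let $(G_\alpha)$ be a finite family of smooth functions of $(x,\rho)\in\R^n\times\R$. A point is a \emph{$k$-corner} of the family if, at that point:
\begin{itemize}
\item[-] all $G_\alpha$ are nonnegative, and exactly $k+1$ of them, called \emph{active}, vanish;
\item[-] the active differentials are linearly independent, and $d\rho+\sum\lambda_\alpha dG_\alpha=0$ for some $\lambda_\alpha>0$, the sum being over the active indices;
\item[-] the form $\sum\lambda_\alpha D^2G_\alpha$ is positive definite on the common kernel of the active differentials.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:corner}
\begin{enumerate}
\item[(a)] Corners are preserved when each $G_\alpha$ is multiplied by a positive constant, $x$ is changed by a diffeomorphism, and $\rho$ by an increasing affine map.
\item[(b)] Any given neighborhood of a $k$-corner contains a $k$-corner of every sufficiently $\mathcal C^2$-close family.
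\item[(c)] Let $G_\alpha=f_\alpha(x)-\rho$, where $f_\alpha$ is the squared distance from a piece $M_\alpha$ of $M$. Assume that $\dist_M^2=\min f_\alpha>0$ near $x$, and that each $M_\alpha$ has a unique, nondegenerate nearest point to $x$. Then $(x,\dist_M(x)^2)$ is a $k$-corner if and only if $x$ has type $(k,0)$ and each of its nearest points lies on only one piece.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that the form in question is the Hessian of $\rho+\sum\lambda_\alpha G_\alpha$ at a critical point, so it is intrinsic.

For (b), consider the equations $G_\alpha=0$, for $\alpha$ active, and $d\rho+\sum\lambda_\alpha dG_\alpha=0$, in the unknowns $(x,\rho,\lambda)$. Their Jacobian is a bordered Hessian. It is invertible because the active differentials are independent and the form is nondegenerate on their kernel. So the solution persists, and the other conditions are open.

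In (c), the active differentials are $2\langle x-y_\alpha,dx\rangle-d\rho$. They are independent exactly when the points $y_\alpha$ are affinely independent, and in particular distinct. The relation among them reads $\sum\lambda_\alpha=1$ and $\sum\lambda_\alpha(x-y_\alpha)=0$. It forces $d\rho=0$ on their common kernel, which is therefore $\bigcap\ker Df_\alpha(x)$.
\end{proof}

\subsection{Thickening}
Fix $n'\le n$, view $\R^{n'}$ as a coordinate subspace of $\R^n$, and let $\pi\colon\R^n\to\R^{n'}$ be the projection. For an integer $\cN\ge1$ we consider two properties of a closed set $M\subset\R^n$.
\begin{enumerate}
\item[(C$_k$)] The function $\dist_M$ has at least $\cN$ critical points of type $(k,0)$.
\item[(H$_k$)] There are compact sets $Z,W\subset\R^{n'}$ and $t>0$ such that
\[
\max_Z\dist_M<t<\min_W\dist_{\pi(M)},
\]
and the map $H_k(Z)\to H_k(\R^{n'}\setminus W)$ has rank at least $\cN$.
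\end{enumerate}
Property (H$_k$) implies $b_k(M^t)\ge\cN$, because the inclusion of $Z$ factors as $Z\hookrightarrow M^t\xrightarrow{\ \pi\ }\R^{n'}\setminus W$.

A polynomial $F\ge0$ is \emph{clean} at $y\in Z(F)$ if, near $y$, the set $Z(F)$ is a submanifold whose tangent spaces are the kernels of $D^2F$.

\begin{proposition}\label{prop:thicken}
Let $d\ge2$, let $F\in\Poly_d$ be nonzero and nonnegative, and put $M=Z(F)$.
\begin{enumerate}
\item[(a)] If $M$ satisfies \emph{(H$_k$)}, there is a regular $q\in\Poly_d$ such that $b_k(Z(q')^t)\ge\cN$ for all $q'\in\Poly_d$ near $q$.
\item[(b)] If $M$ satisfies \emph{(C$_k$)}, and $F$ is clean at the nearest points of the $\cN$ critical points, there is a regular $q\in\Poly_d$ such that $Z(q')$ satisfies \emph{(C$_k$)} for all $q'\in\Poly_d$ near $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $R$ so that the open ball $|y|<R$ contains all nearest points in $M$ to $Z$ in case (a), or to the critical points in case (b). Put
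\[
q=F-\varepsilon^2(R^2-|y|^2),\qquad Y=Z(q)\subset\{|y|\le R\}.
\]
In the open ball, $Y$ is the level $\varepsilon^2$ of $\widetilde F=F/(R^2-|y|^2)$, a function with finitely many critical values. At a point of $Y$ with $|y|=R$ we have $F=0$, hence $\nabla F=0$ and $\nabla q=2\varepsilon^2y\ne0$.

As $\varepsilon\to0$, the set $Y$ lies in an arbitrarily small neighborhood of $M$. Every point of $M$ in the open ball is a limit of points of $Y$, because $\widetilde F$ vanishes there and is positive arbitrarily nearby. So for small $\varepsilon>0$ the polynomial $q$ is regular, and $Y$ inherits (H$_k$).

In case (b), let $x_0$ be one of the critical points and $y_i$ one of its nearest points. The Morse--Bott lemma gives a chart $\psi(p,z)$ centered at $y_i$ with $\widetilde F(\psi(p,z))=|z|^2$. In this chart $Y=\{\psi(p,\varepsilon\omega)\mid|\omega|=1\}$. Let
\[
\phi(x,z)=\min_p|x-\psi(p,z)|^2,
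\]
with $p$ in a small closed ball. By Lemma \ref{lem:min}, $\phi$ is smooth near $(x_0,0)$, and $\phi(x,0)=f_i(x)$. Since $x_0-y_i$ is a nonzero normal vector to $M$, we have $\nabla_z\phi(x_0,0)\ne0$. Write
\[
\phi(x,\varepsilon\omega)=f_i(x)+\varepsilon\chi(x,\varepsilon,\omega),\qquad
\chi(x,0,\omega)=\langle\nabla_z\phi(x,0),\omega\rangle ,
\]
with $\chi$ smooth. A nonzero linear function has a unique, nondegenerate minimum on the unit sphere, so Lemma \ref{lem:min} applies to $\chi$.

It follows that, for $x$ near $x_0$ and small $\varepsilon>0$, the part of $Y$ in the chart has a unique nearest point to $x$. This point is nondegenerate, since the minima in $p$ and then in $\omega$ are. The squared distance from this part of $Y$ tends to $f_i$ in $\mathcal C^2$ as $\varepsilon\to0$. The points of $Y$ outside the $k+1$ charts are farther away. By Lemma \ref{lem:corner}, $\dist_Y$ has a critical point of type $(k,0)$ near $x_0$.

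Finally, for $q'$ near $q$, the set $Z(q')$ consists of a small smooth deformation of $Y$ and possibly a part that is arbitrarily far away. The deformation keeps (H$_k$), and keeps (C$_k$) by Lemmas \ref{lem:min} and \ref{lem:corner}. The far part does not affect these critical points, and its offset is disjoint from the offset of the near part.
\end{proof}

\section{Examples}\label{sec:examples}

Fix $c\ge2$ \emph{blocks} of sizes $m_1,\dots,m_c\ge1$. A \emph{family} is a pair $(b,l)$ with $1\le b\le c$ and $0\le l<m_b$. We call it \emph{fine} if $l=0$ and \emph{coarse} otherwise. For each family fix an integer $N_{b,l}\ge3$. Put
\[
j=\sum_bm_b,\qquad n'=j+c-1,\qquad \cN=\prod_{b,l}(N_{b,l}-2),\qquad H=\Big\{u\in\R^c\ \Big|\ \sum_b u_b=0\Big\}.
\]
The letter $\alpha$ denotes a triple $(b,l,a)$ with $a\in\{0,\dots,N_{b,l}-1\}$.

\subsection{A model}
We use coordinates $r=(r_{b,l})\in\R^j$ and $u\in H$, so that $(r,u)$ ranges over a space of dimension $n'$. Let $\tau=1/(8c\sum N_{b,l})$ and $T_b=\tau\sum_{l\ge1}r_{b,l}$. Define
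\begin{equation}\label{eq:model}
G_{b,0,a}=u_b+(r_{b,0}-a)^2+T_b-\rho,\qquad
G_{b,l,a}=(r_{b,l}-a)^2-\tfrac1{16}\quad(l\ge1).
\end{equation}
Let $\mathcal A$ be the set of integer vectors $\mathbf a=(a_{b,l})$ with $0\le a_{b,l}\le N_{b,l}-3$. It has $\cN$ elements.

\begin{lemma}\label{lem:modelC}
For $j-1\le k\le n'$, the family \eqref{eq:model} has at least $\cN$ distinct $k$-corners.
\end{lemma}

\begin{proof}
Choose $J\subset\{1,\dots,c\}$ with $\#J=k+1-j$. For $\mathbf a\in\mathcal A$ put
\[
r_{b,l}=a_{b,l}+\tfrac34\ \ (l\ge1),\qquad
r_{b,0}=a_{b,0}+\tfrac12\ \ (b\in J),\qquad r_{b,0}=a_{b,0}\ \ (b\notin J).
\]
The map $(u,\rho)\mapsto(u_b-\rho)_b$ is an isomorphism $H\times\R\to\R^c$. So there is a unique $(u,\rho)$ with $\min_aG_{b,0,a}=0$ for every $b$. At this point all $G_\alpha$ are nonnegative, and the active differentials are:
\begin{itemize}
\item[-] $-\frac12dr_{b,l}$ for each coarse family, to which we give the multiplier $2\tau/c$;
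\item[-] $du_b+dT_b-d\rho\pm dr_{b,0}$ for $b\in J$, each with multiplier $1/(2c)$;
\item[-] $du_b+dT_b-d\rho$ for $b\notin J$, with multiplier $1/c$.
\end{itemize}
There are $j+\#J=k+1$ of them, and their weighted sum is $-d\rho$. Their common kernel is spanned by the vectors $\partial/\partial r_{b,0}$ with $b\notin J$. It has codimension $j+\#J$, so the differentials are independent. On this kernel the weighted Hessian is $2/c$ times the identity.
\end{proof}

\begin{lemma}\label{lem:modelH}
For $j-1\le k\le n'-1$ there are $\rho_0>0$ and compact sets $Z,W\subset\R^j\times H$ such that
\[
\min_\alpha G_\alpha(\cdot,\rho_0)<0\ \text{ on }Z,\qquad \min_\alpha G_\alpha(\cdot,\rho_0)>0\ \text{ on }W,
\]
and the map from $H_k(Z)$ to $H_k$ of the complement of $W$ has rank at least $\cN$.
\end{lemma}

\begin{proof}
Put $h=n'-1-k$, so $0\le h\le c-1$, and let $\rho_0=(c-h-\frac12)/(4c)$. Define
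\[
\phi_b=\min_a(r_{b,0}-a)^2,\qquad g=\frac1c\sum_b(\phi_b+T_b),\qquad u_b'=u_b+\phi_b+T_b-g .
\]
The map $(r,u)\mapsto(r,u')$ is a homeomorphism of $\R^j\times H$, and
\[
\min_aG_{b,0,a}=u_b'+g-\rho .
\]
All sets below lie over the box $0\le r_{b,l}\le N_{b,l}-1$. There we have $0\le\phi_b\le\frac14$ and $0\le T_b<1/(8c)$.

For $\mathbf a\in\mathcal A$, let $W_{\mathbf a}$ be the boundary of the $(h+1)$-dimensional cube
\[
u'=0,\qquad r_{b,0}\in\big[a_{b,0}+\tfrac12,\,a_{b,0}+\tfrac32\big]\ \ (b\le h+1),\qquad\text{all other }r_{b,l}=a_{b,l}+\tfrac12 .
\]
On $W_{\mathbf a}$ the coarse functions are at least $\frac14-\frac1{16}$. At least $c-h$ of the $\phi_b$ equal $\frac14$, so $g>\rho_0$ and the fine functions are positive too.

Let $Z_{\mathbf a}$ be the boundary of the $(k+1)$-dimensional cell $Q_{\mathbf a}$ given by
\[
u_b'\ge-1\ \ (\text{all }b),\qquad r_{b,0}=a_{b,0}+1\ \ (b\le h),\qquad\text{all other }r_{b,l}\in[a_{b,l},\,a_{b,l}+1].
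\]
At each point of $Z_{\mathbf a}$, one of three things happens.
\begin{itemize}
\item[-] A coarse coordinate is an integer. Then a coarse function equals $-\frac1{16}$.
\item[-] Some $u_b'$ equals $-1$. Then $u_b'+g-\rho_0<0$, because $g<1$.
\item[-] A coordinate $r_{b,0}$ with $b>h$ is an integer. Then at least $h+1$ of the $\phi_b$ vanish, so $g<\frac{c-h-1}{4c}+\frac1{8c}=\rho_0$. Some $u_b'$ is at most $0$, and for this index $u_b'+g-\rho_0<0$.
\end{itemize}
So $Z=\bigcup Z_{\mathbf a}$ and $W=\bigcup W_{\mathbf a}$ have the required signs.

The cell $Q_{\mathbf a}$ meets $W_{\mathbf a'}$ exactly when $\mathbf a-\mathbf a'$ is zero or is the unit vector in position $(h+1,0)$. In each case the intersection is a single transverse point. The matrix of linking numbers of the spheres $Z_{\mathbf a}$ and $W_{\mathbf a'}$ is therefore triangular, with ones on the diagonal. Hence the classes of the $Z_{\mathbf a}$ are independent in the complement of $W$.
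\end{proof}

\subsection{Distance from a union of paraboloids}
We now approximate the model by squared distance functions. Write
\[
\R^{n'}=V_1\oplus\dots\oplus V_c\oplus H,\qquad V_b=\R^{m_b},
\]
as an orthogonal sum, with the coordinates of $V_b$ numbered $0,\dots,m_b-1$. Let $\nu_1,\dots,\nu_c\in H$ be the unit vectors pointing to the vertices of a regular simplex, so that $\sum\nu_b=0$.

The construction has a large parameter $K$ and a small parameter $\epsilon>0$. For $\alpha=(b,l,a)$ consider the flat
\[
L_\alpha=\{p\in V_b\mid p_0=\dots=p_{l-1}=0,\ p_l=K^la\},
\]
of dimension $m_b-1-l$. Define affine functions on $V_b$ by
\[
w_0(p)=\tau\sum_{i\ge1}K^{-i}p_i,\qquad w_l(p)=-\tfrac1{16}K^{2l}\quad(l\ge1).
\]
The \emph{piece} $M_\alpha$ is the image of $L_\alpha$ under the map
\begin{equation}\label{eq:piece}
p\mapsto c\epsilon p+\big(1+\epsilon^2\vartheta_l(p)\big)\nu_b,\qquad \vartheta_l(p)=\frac c2\big(w_l(p)-(c-1)|p|^2\big).
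\end{equation}
It is a paraboloid or a point.

For $n\ge n'$, a \emph{displacement} of these pieces in $\R^n=\R^{n'}\times\R^{n-n'}$ is a union of sets
\[
\{(y+\zeta_\alpha,\,A_\alpha(y))\mid y\in M_\alpha\},
\]
one for each $\alpha$, where $\zeta_\alpha\in\R^{n'}$ and $A_\alpha$ is a polynomial map. We call it \emph{small} if the $A_\alpha$ have degree at most some fixed bound, and the $\zeta_\alpha$ and the coefficients of the $A_\alpha$ are small.

\begin{proposition}\label{prop:example}
One can choose $K$ and $\epsilon$ so that every sufficiently small displacement satisfies \emph{(C$_k$)} for $j-1\le k\le n'$ and \emph{(H$_k$)} for $j-1\le k\le n'-1$. Moreover, each nearest point of the critical points in \emph{(C$_k$)} lies on only one displaced piece.
\end{proposition}

\begin{proof}
Write $x=\epsilon s+\epsilon^2v$, with $s=(s_1,\dots,s_c)\in\bigoplus V_b$ and $v\in H$. Define
\[
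r_{b,l}=K^{-l}s_{b,l},\qquad u_b=\frac1c\big(|s|^2-2\langle v,\nu_b\rangle\big)-|s_b|^2 .
\]
Then $\sum u_b=0$. Since $v\mapsto(\langle v,\nu_b\rangle)_b$ is an automorphism of $H$, the map $x\mapsto(r,u)$ is a diffeomorphism $\R^{n'}\to\R^j\times H$. Note that $s$ and $v$, as functions of $(r,u)$, do not depend on $\epsilon$.

If $y$ is the image of $p$ under \eqref{eq:piece}, expanding the square gives the identity
\begin{equation}\label{eq:identity}
\frac{|x-y|^2-1}{c\epsilon^2}=u_b+|s_b-p|^2+w_l(p)+\frac{\epsilon^2}c\big|v-\vartheta_l(p)\nu_b\big|^2 .
\end{equation}
The last term is nonnegative, and the rest is a strictly convex quadratic function of $p\in L_\alpha$. So Lemma \ref{lem:min} applies to the right-hand side at $\epsilon=0$. For $(r,u)$ in a fixed compact set and $\epsilon$ small, $M_\alpha$ therefore has a unique, nondegenerate nearest point to $x$. Furthermore, with $f_\alpha=\dist_{M_\alpha}^2$, the function $(f_\alpha-1)/(c\epsilon^2)$ converges in $\mathcal C^2$, as $\epsilon\to0$, to
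\[
\begin{cases}
u_b+(r_{b,0}-a)^2+T_b-\frac{\tau^2}4\sum_{i=1}^{m_b-1}K^{-2i}&\text{if }l=0,\\[3pt]
u_b+K^{2l}\big((r_{b,l}-a)^2-\frac1{16}\big)+\sum_{i<l}K^{2i}r_{b,i}^2&\text{if }l\ge1.
\end{cases}
\]
Consequently, if we choose $K$ large and then $\epsilon$ small, the functions
\[
\frac{f_\alpha-(1+c\epsilon^2\rho)}{c\epsilon^2K^{2l}}
\]
are as $\mathcal C^2$-close as we wish to the functions \eqref{eq:model}, on any given compact set of $(r,u,\rho)$. Lemmas \ref{lem:corner} and \ref{lem:modelC} now give (C$_k$) for $\bigcup M_\alpha$. Lemma \ref{lem:modelH} gives (H$_k$), with $t^2=1+c\epsilon^2\rho_0$.

Fix such $K$ and $\epsilon$, and consider a small displacement. Its projection to $\R^{n'}$ is $\bigcup(M_\alpha+\zeta_\alpha)$, and the maps $A_\alpha$ are small on the bounded set of nearest points to $Z$. So (H$_k$) persists.

The squared distance of $(x',x'')$ from a displaced piece is
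\[
\min_{y\in M_\alpha}\big(|x'-y-\zeta_\alpha|^2+|x''-A_\alpha(y)|^2\big).
\]
Near each of our critical points, Lemma \ref{lem:min} shows that the minimum point is unique and nondegenerate, and that the minimum is smooth in $(x',x'',\zeta_\alpha,A_\alpha)$. At zero displacement it equals $f_\alpha(x')+|x''|^2$. Adding $|x''|^2$ to all the functions turns a $k$-corner into a $k$-corner with $x''=0$. Lemma \ref{lem:corner} completes the proof.
\end{proof}

\section{Lower bounds in the algebraic setting}\label{sec:lower}

By Propositions \ref{prop:thicken} and \ref{prop:example}, it remains to realize an arbitrarily small displacement as the zero set of a nonnegative polynomial of low degree. The polynomial must be clean at the points that lie on only one piece. The idea is to record the digits of the label $a$ in tiny translations of $M_{b,l,a}$. Each family then becomes a grid, which has equations of low degree.

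\subsection{The exponents}

\begin{lemma}\label{lem:exponent}
Let $n\ge3$ and $1\le k\le n$. Then \eqref{eq:evalues} holds. Moreover, there are $c\ge2$ and $m_1,\dots,m_c\ge1$ with $j-1\le k\le n'\le n$, with $k<n'$ if $k<n$, and with
\[
\sum_{b=1}^c\sum_{w=0}^{m_b-1}(n-w)=e(n,k).
\]
\end{lemma}

\begin{proof}
If $2j\le n+1$, then $E(n,j)=nj$. So for $2k<n$ we have $e(n,k)=n(k+1)$, and we take $c=k+1$ blocks of size one.

Suppose that $2k\ge n$. Then $j_0=\lceil(n+1)/2\rceil$ is allowed in \eqref{eq:e}. The value $E(n,j_0)$ is $nj_0$ for odd $n$ and $nj_0-1$ for even $n$, which exceeds $E(n,j)$ for all $j<j_0$. This gives $e(n,k)=n(k+1)-1$ when $2k=n$. It also shows that the maximum is attained at some $j\ge j_0$. For this $j$ take $c=n+1-j$, so that $2\le c\le j$ and $n'=n$. Choose the sizes $m_b$, with sum $j$, as equal as possible. The numbers $w$ in the double sum are then the numbers $\lfloor i/c\rfloor$ for $0\le i<j$.

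The equality $e(n,n)=e(n,n-1)$ is clear from \eqref{eq:e}. Finally let $k<n$, and put $c_0=\lceil\sqrt{n/2}\,\rceil\ge2$ and $j=\min(k+1,\,n+1-c_0)$. Then $j\ge k+1-\sqrt{n/2}$ and $n+1-j\ge\sqrt{n/2}$. Hence
\[
E(n,j)\ge nj-\frac{j^2}{2(n+1-j)}\ge n(k+1)-\sqrt2\,n^{3/2}.\qedhere
\]
\end{proof}

\subsection{Fixed dimension}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:A} and \ref{thm:B}]
Choose blocks as in Lemma \ref{lem:exponent}, and put $D=\lfloor d/4n\rfloor\ge2$. For a family $(b,l)$ whose pieces have dimension $w=m_b-1-l$, take $N_{b,l}=D^{n-w}$. This is at least $4$, because $w\le n-2$. So
\[
\cN\ge2^{-j}\prod N_{b,l}\ge2^{-n}D^{e(n,k)}.
\]
Now fix $K$ and $\epsilon$ as in Proposition \ref{prop:example}.

Consider one family. Let $\Lambda\subset V_b\subset\R^n$ be spanned by the coordinates numbered $l,\dots,m_b-1$. It has dimension $w+1$. By \eqref{eq:piece}, all pieces of the family lie on the graph of one polynomial map $\Gamma\colon\Lambda\to\Lambda^\perp$ of degree at most $2$. The piece $M_{b,l,a}$ is the part of this graph where a certain linear coordinate $\xi$ of $\Lambda$ equals $a$.

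Identify $\Lambda^\perp$ with $\R^{n-w-1}$. For $\eta>0$ and $y=(y_\Lambda,y_\perp)$ define
\[
(z_1,\dots,z_{n-w-1})=\frac{y_\perp-\Gamma(y_\Lambda)}\eta,\qquad z_0=\xi(y_\Lambda)-\sum_{i\ge1}D^iz_i .
\]
These are polynomials of degree at most $2$. Together with the other $w$ coordinates of $\Lambda$, they form a global coordinate system on $\R^n$. Therefore
\[
F_{b,l}=\sum_{i=0}^{n-w-1}\ \prod_{\delta=0}^{D-1}(z_i-\delta)^2
\]
has degree at most $4D$ and is clean at all its zeros. Its zero set is the union of the translates
\[
M_{b,l,a}+\eta\,(a_1,\dots,a_{n-w-1}),\qquad 0\le a<D^{n-w},
\]
where $a=\sum_{i\ge0}a_iD^i$ is the expansion in base $D$ and the translation is in $\Lambda^\perp$.

Let $F=\prod_{b,l}F_{b,l}$. It has degree at most $4Dj\le d$. For small $\eta$, its zero set is a small displacement. At a point lying on only one piece, exactly one factor vanishes, so $F$ is clean there. Propositions \ref{prop:example} and \ref{prop:thicken} give the result.
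\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hull}]
Take the hypersurface $Y$ just constructed for $k=n$, and let $\widehat Y=\{(y,|y|^2)\mid y\in Y\}$. For a nondegenerate $n$-critical point $x$, consider the affine function
\[
(y,y_{n+1})\mapsto y_{n+1}-2\langle x,y\rangle+|x|^2-\dist_Y(x)^2 .
\]
It is nonnegative on $\widehat Y$, and vanishes there at exactly $n+1$ affinely independent points. So it defines a facet of the convex hull, and different points $x$ give different facets. By \eqref{eq:evalues}, $e(n,n)\ge n^2-\sqrt2\,n^{3/2}$.
\end{proof}

\subsection{Arbitrary degree}
The product above multiplies the degree by the number of families. We can avoid this by spending $O(\sqrt n)$ coordinates on selecting the family.

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:C}]
Put $D=\lfloor d/2\rfloor\ge2$ and $g=\lfloor\sqrt n\rfloor$. Take $c=g-3$ blocks, all of size $m=g-2$, and let every $N_{b,l}$ be $N=D^{(c-1)m}$. Fix $K$ and $\epsilon$ as in Proposition \ref{prop:example}. Since $N-2\ge N/D$, we have $\cN\ge D^{cm((c-1)m-1)}$. The exponent is
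\[
(g^2-5g+6)(g^2-6g+7)\ge(n-7\sqrt n)(n-8\sqrt n)\ge n^2-15n^{3/2}.
\]

Write a point of $\R^{n'}$ as $y=((y_{b,l}),y_H)$. Introduce auxiliary variables
\[
\sigma\in\R^c,\qquad \kappa,\,p,\,\beta\in\R^m,\qquad \xi,\,\theta\in\R .
\]
The total number of variables is $cm+2c+3m+1=g^2-5$. We regard them as coordinates of $\R^n$, and add equations setting the remaining coordinates to zero.

For each $b$, number the $(c-1)m$ coordinates $y_{b',l}$ with $b'\ne b$ from $0$ to $(c-1)m-1$. Let $\ell_b(y)$ be their linear combination with coefficients $1,D,D^2,\dots$. For $\eta>0$, consider the following equations, for all $b$ and $l$:
\begin{gather}
\sigma_b^2=\sigma_b,\qquad\sum_b\sigma_b=1,\qquad\kappa_l^2=\kappa_l,\qquad\sum_l\kappa_l=1,\label{eq:s1}\\
\prod_{\delta=0}^{D-1}(y_{b,l}-\delta\eta)=\sigma_b\beta_l,\qquad \eta\,\xi=\sum_b\sigma_b\ell_b(y),\label{eq:s2}\\
(\kappa_l+\dots+\kappa_{m-1})\,p_l=K^l\kappa_l\,\xi,\qquad c\epsilon p_l=\sum_b\sigma_by_{b,l},\label{eq:s3}\\
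\theta=1+\frac{c\epsilon^2}2\Big(\sum_l\kappa_lw_l(p)-(c-1)|p|^2\Big),\qquad y_H=\theta\sum_b\sigma_b\nu_b .\label{eq:s4}
\end{gather}
The functions $w_l$ are affine, so all the equations have degree at most $D$.

Equations \eqref{eq:s1} say that $\sigma$ and $\kappa$ are standard basis vectors, which select a family $(b,l)$. By \eqref{eq:s2}, the coordinates $y_{b',l'}$ with $b'\ne b$ are $\eta$ times the digits of an integer $\xi=a\in\{0,\dots,N-1\}$. Each such $a$ occurs for exactly one choice of these coordinates. By \eqref{eq:s3}, $p$ is an arbitrary point of $L_{b,l,a}$, and the $V_b$-component of $y$ is $c\epsilon p$. By \eqref{eq:s4}, the $H$-component of $y$ is the one in \eqref{eq:piece}. Lastly, the equations \eqref{eq:s2} for the selected block determine $\beta$.

So the solution set is a displacement in which $\zeta_\alpha=O(\eta)$, and the auxiliary variables form the maps $A_\alpha$, of degree at most $D$. We choose $\eta$ small, and then rescale the auxiliary coordinates so that the $A_\alpha$ become small as well.

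The same steps show that the linearized equations cut out the tangent space at every solution. Indeed, \eqref{eq:s1} gives $d\sigma=d\kappa=0$. The roots $\delta\eta$ are simple, so \eqref{eq:s2} gives $dy_{b',l'}=0$ for $b'\ne b$, and then $d\xi=0$. Next, \eqref{eq:s3} says that $dp$ is tangent to $L_{b,l,a}$. The remaining equations express all other differentials in terms of $dp$.

Hence the sum $F$ of the squares of the equations is clean at all its zeros. Its degree is at most $2D\le d$. Now apply Propositions \ref{prop:example} and \ref{prop:thicken} with $k=j-1$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section $Y=Z(q)$ is compact, $q\in\Poly_d$ and $d\ge2$. Constants in $O(\cdot)$ depend only on $n$, and $b(\cdot)$ denotes the sum of the Betti numbers. We use the following known estimates.
\begin{enumerate}
\item[(E1)] A real algebraic subset of $\R^A$ defined by equations of degree at most $d$ has $b\le d(2d-1)^{A-1}$ \cite{Milnor}.
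\item[(E2)] A subset of $\R^A$ defined by a Boolean combination of sign conditions on $s$ polynomials of degree at most $d$ has $b\le(Cs^2d)^A$, with $C$ an absolute constant \cite{GV}.
\item[(E3)] Let $V\subset\R^A$ be an algebraic set of real dimension at most $A'$, defined in degree at most $d_0$. The sign conditions of $s$ polynomials of degree at most $d$ have in total at most $C(A,d_0,s)\,d^{A'}$ connected components on $V$ \cite[Theorem 1.1]{BB}.
\item[(E4)] A union of $N$ congruent closed balls in $\R^n$ has $b_k=O(N^{\lceil n/2\rceil})$. This follows from the Upper Bound Theorem; see \cite[Section 1]{EP}.
\end{enumerate}

\subsection{A relative descent inequality}
Fix $t>0$. Let $R_p\subset(\R^n)^{p+1}$ be the closed set of tuples that lie in some closed ball of radius $t$. For $S\subset\R^n$, let $X_p(S)$ be the set of tuples in $R_p$ with all entries in $S$. The following is a relative form of the argument of \cite{GVZ}.

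\begin{lemma}\label{lem:descent}
Let $P\subset Y$ be finite, possibly empty. Then
\[
b_k(Y^t,P^t)\le2^{k+2}\sum_{p=0}^kb_{k-p}\big(X_p(Y),X_p(P)\big).
\]
\end{lemma}

\begin{proof}
Write the points of the join of $k+2$ copies of $Y$ as formal sums $\sum\lambda_iy_i$. Let $\widetilde J(Y)$ be the set of pairs $(x,\sum\lambda_iy_i)$ such that $|x-y_i|\le t$ whenever $\lambda_i>0$. Let $J(Y)$ be its projection to the join. Both are compact semialgebraic sets.

The map $\widetilde J(Y)\to J(Y)$ has convex fibers. The fibers of $\widetilde J(Y)\to Y^t$ are joins of $k+2$ nonempty compact semialgebraic sets, so they are $k$-connected. By the Vietoris--Begle theorem, both maps induce isomorphisms in homology in degrees at most $k$. The same holds for $P$. The five lemma then gives
\[
H_k(Y^t,P^t)\cong H_k(J(Y),J(P)).
\]

For $-1\le p\le k+1$, let $J_p$ be the union of $J(P)$ and the points of $J(Y)$ with at most $p+1$ positive weights. The difference $J_p\setminus J_{p-1}$ is a disjoint union of $\binom{k+2}{p+1}$ copies of the product of $X_p(Y)\setminus X_p(P)$ with an open $p$-simplex. Thus
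\[
b_k(J_p,J_{p-1})=\binom{k+2}{p+1}\,b_{k-p}\big(X_p(Y),X_p(P)\big).
\]
The lemma follows from the subadditivity of relative Betti numbers along this filtration.
\end{proof}

\subsection{Betti numbers}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:A}]
The set $R_p$ is a dilate of a fixed semialgebraic set. So it and its boundary are described by $O(1)$ polynomials of degree $O(1)$, independently of $t$. By (E2), for $p\le k$,
\begin{equation}\label{eq:Xp}
b(X_p(Y))=O(d^{n(p+1)}).
\end{equation}
Lemma \ref{lem:descent} with $P=\varnothing$ now gives $b_k(Y^t)=O(d^{n(k+1)})$.

To improve this, let $P$ contain one point of each connected component of $Y$. By (E1), $\#P=O(d^n)$. We claim that
\begin{equation}\label{eq:relative}
b_k(Y^t,P^t)=O(d^{n(k+1)-1}).
\end{equation}
In Lemma \ref{lem:descent}, a term with $p<k$ is at most $b(X_p(Y))+(\#P)^{p+1}$, which is $O(d^{nk})$ by \eqref{eq:Xp}. The term with $p=k$ is the number of components of $X_k(Y)$ that contain no point of $X_k(P)$.

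Write $\mathbf Y=Y\times\dots\times Y$, with $k+1$ factors, so that $X_k(Y)=\mathbf Y\cap R_k$. A component of $X_k(Y)$ that avoids $\partial R_k$ is both open and closed in $\mathbf Y$. It is therefore a product of components of $Y$, and contains a point of $X_k(P)$. Hence the term with $p=k$ is at most $b_0(\mathbf Y\cap\partial R_k)$.

The boundary $\partial R_k$ lies in an algebraic hypersurface of degree $O(1)$ in $\R^{n(k+1)}$. On this hypersurface, $\mathbf Y\cap\partial R_k$ is a union of sign conditions of $O(1)$ polynomials of degree $O(d)$. By (E3), it has $O(d^{n(k+1)-1})$ components. This proves \eqref{eq:relative}.

If $2k\ge n$, then $\lceil n/2\rceil\le k$, and (E4) gives $b_k(P^t)=O(d^{nk})$. Therefore
\[
b_k(Y^t)\le b_k(P^t)+b_k(Y^t,P^t)=O(d^{n(k+1)-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound for $B_k$ in Theorem \ref{thm:C}]
We may assume $k\le n-1$. For $p\le k$, the set
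\[
\{(x,y_0,\dots,y_p)\mid y_i\in Y,\ |x-y_i|\le t\}
\]
projects onto $X_p(Y)$ with convex fibers, so the two sets have the same homology. It is also a retract of the algebraic set defined by $q(y_i)=0$ and $|x-y_i|^2+z_i^2=t^2$, through the section on which all $z_i\ge0$. This algebraic set uses at most $n^2+2n$ variables. By (E1) and Lemma \ref{lem:descent},
\[
b_k(Y^t)\le n\,2^{n+1}(2d)^{n^2+2n}\le(2d)^{n^2+3n}.\qedhere
\]
\end{proof}

\subsection{Critical points}

\begin{proof}[Proof of the upper bounds for $C_k$ in Theorems \ref{thm:B} and \ref{thm:C}]
Let $q$ be regular. By (N2) we may assume $k\le n$. Each nondegenerate $k$-critical point $x$ extends to a solution of the square system
\begin{gather*}
q(y_i)=0,\qquad x-y_i=\mu_i\nabla q(y_i),\qquad|x-y_i|^2=\rho\qquad(0\le i\le k),\\
\sum\lambda_i(x-y_i)=0,\qquad\sum\lambda_i=1 .
\end{gather*}
This solution is nonsingular. Indeed, by (N1), the first two groups of equations have invertible Jacobian in $(y_i,\mu_i)$, and determine these variables as functions of $x$. The remaining equations become $f_i(x)=\rho$, $\sum\lambda_i\nabla f_i(x)=0$ and $\sum\lambda_i=1$. Their Jacobian is invertible by (N2) and (N3), as in the proof of Lemma \ref{lem:corner}.

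Every equation has degree at most $d$ in the $A=n(k+1)$ coordinates of the $y_i$, and degree at most $2$ in the other $B=n+2k+3$ variables. By the bihomogeneous B\'ezout theorem \cite{MS}, the number of isolated complex solutions is at most $\binom{A+B}{B}2^Bd^A$. Since $4\le B\le3n+3$ and $A+B\le(n+2)^2$, this is at most $(n+2)^{6n+6}d^{n(k+1)}$.
\end{proof}

\end{document}
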